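\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{summary}{Abstract}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\dive}{div}

\title{Positive pairs of tight contact structures:\\
a short proof of the Colin--Firmo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{summary}
A positive pair of contact structures on a closed three-manifold $V$
determines a continuous plane field $\lambda$. Colin and Firmo proved that if
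the pair is normal and tight and $\lambda$ is uniquely integrable, then no Reeb
component of the integral foliation has a rationally null-homologous core, and
$V$ carries a Reebless foliation. We give a short proof whose only input from
contact topology is Bennequin's inequality. An area estimate on closed leaves
takes the place of the classification of tight structures on the thickened
torus. We also show that the last clause of their theorem, that $V$ is covered
by $\R^3$, has exactly one exception, $S^1\times S^2$.

\smallskip\noindent
\textit{Keywords}: contact pair, tight, foliation, holonomy, Reeb component

\noindent
\textit{AMS codes}: 57R17, 57R30, 57K33.
\end{summary}

\section{Introduction}

Mitsumatsu~\cite{Mi} and Eliashberg--Thurston~\cite{ET} observed that two
transverse contact structures of opposite signs, pushed by the flow of their
intersection, converge to a common plane field $\lambda$. Colin and
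Firmo~\cite{CF} extended this to normal positive pairs, whose two structures
may have tangencies. Their main result \cite[Th\'eor\`eme~3.3]{CF} concerns
tight pairs for which $\lambda$ is uniquely integrable: the integral foliation
$\F$ has no Reeb component with rationally null-homologous core, and the
manifold carries a foliation with no Reeb component at all. Massoni~\cite{Ma1}
has since constructed $\lambda$ for every positive pair and, for tight pairs,
approximated it by foliations, but these are not shown to be Reebless. To our
knowledge the proof in~\cite{CF} is still the only one; see the
surveys~\cite{CH,Ma2}.

That proof constructs $\lambda$ by examining six types of orbits. Near a torus
leaf, it then follows the slopes of characteristic foliations on three parallel
tori, shows that the region between them is universally tight, and applies
Giroux's classification of tight structures on $T^2\times[0,1]$~\cite{Gi} to
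find Legendrian curves that violate Bennequin's inequality. Families of parallel
torus leaves need a further argument.

The proof given here (Theorem~\ref{t:main}) rests on one observation. The flow
expands area along the leaves more than it expands the distance between them,
and it cannot change the total area of a closed leaf (Lemma~\ref{l:area}). It
follows that a leaf bounding a solid torus is isolated, and that its holonomy
along a longitude contracts \emph{on both sides} (Proposition~\ref{p:holonomy}).
The Legendrian curves are then given by the intermediate value theorem. No
classification theorem and no local model for the tangencies is needed.

We keep three ideas from~\cite{CF}: the self-linking argument showing that a
meridian has trivial holonomy, the search for Legendrian curves with large
Thurston--Bennequin invariant, and the refilling of a solid torus by discs. The
construction of $\lambda$ from a scalar differential equation
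(Proposition~\ref{p:lambda}) follows Massoni~\cite{Ma1}, and is included so that
no lemma of either paper is assumed. That contracting holonomy produces closed
Legendrian curves in nearby contact structures is a known device, used by
Vogel~\cite{Vo} and Bowden~\cite{Bo}. Our contribution is the proof that the
holonomy does contract.

The statement in~\cite{CF} ends by asserting that the universal cover is $\R^3$.
Here $S^1\times S^2$ must be set aside: we close with a pair on this manifold
that satisfies all the hypotheses. Its foliation has two Reeb components, which
also answers a question of~\cite{CF}.

\section{Contact structures and their pairs}

\subsection{Contact structures and foliations}

Throughout, $V$ is a closed, connected, oriented three-manifold. Plane fields
and foliations are cooriented, and contact structures are smooth. We use two
forms of Bennequin's inequality for a tight structure $\xi$. Linking numbers are
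computed with the orientation of $V$ for which $\xi$ is positive.

\begin{itemize}
\item[(B1)] If a knot transverse to $\xi$ bounds an embedded disc $D$, its
linking number with its push-off along a nonvanishing section of $\xi|_D$ is at
most $-1$ \cite{Be,El}.
\item[(B2)] Let $K$ be a Legendrian knot of finite order $k$ in $H_1(V;\Z)$, let
$S$ be a rational Seifert surface for $K$, and let $K'$ be the push-off of $K$
along a vector field transverse to $\xi$. Then
$tb(K):=\frac1k\,S\cdot K'\le-\frac1k\,\chi(S)$ \cite[Theorem~2.1]{BE}.
\end{itemize}

The assertion on the universal cover is deduced, as in~\cite{CF}, from the
classical theorems of Reeb, Novikov and Palmeira \cite{No,Pa} (see~\cite{So} for
$C^0$ foliations).

\begin{itemize}
\item[(N)] If $V$ carries a $C^0$ foliation without Reeb component, then either
$V\simeq S^1\times S^2$ or the universal cover of $V$ is $\R^3$.
\end{itemize}

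\subsection{Positive pairs}

Let $\xi_+$ be a positive and $\xi_-$ a negative contact structure. The pair
$(\xi_+,\xi_-)$ is \emph{positive} if some smooth vector field $Z$ is positively
transverse to both. We fix such a $Z$. The set $\Delta$ where $\xi_+=\xi_-$ has
empty interior, since the signs are opposite. Of the conditions that define a
\emph{normal} pair in~\cite{CF}, we only use the first: $\Delta$ is a link,
transverse to $\xi_\pm$ outside a finite set.

Choose equations $\alpha_\pm$ of $\xi_\pm$, positive on $Z$ and scaled so that
$\alpha_+\wedge d\alpha_+=-\alpha_-\wedge d\alpha_-=:\Omega$. Define a vector
field $X$ by
$$i_X\Omega=\alpha_+\wedge\alpha_-.$$
It vanishes exactly on $\Delta$ and spans $\xi_+\cap\xi_-$ elsewhere. We write
$X^t$ for its flow, $\phi=X^1$ for the time-one map, and
$\xi_\pm^t=X^t_*\xi_\pm$.

\begin{proposition}\label{p:lambda}
As $t\to+\infty$, the structures $\xi_+^t$ and $\xi_-^t$ converge uniformly to
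the same continuous plane field $\lambda=\ker\alpha$. It contains $X$, is
transverse to $Z$ and is invariant under the flow. The positive functions
$\mu,J$ given by $\phi^*\alpha=\mu\alpha$ and $\phi^*\Omega=J\Omega$ satisfy
\begin{equation}\label{e:dom}
\mu^2\le e^{-2}J.
\end{equation}
\end{proposition}

\begin{proof}
Contracting $\alpha_\pm\wedge d\alpha_\pm=\pm\Omega$ with $X$ gives
$\alpha_\pm\wedge(\Lie_X\alpha_\pm+\alpha_\mp)=0$. So there are smooth functions
$a,b$ with
$$\Lie_X\alpha_+=a\alpha_+-\alpha_-,\qquad \Lie_X\alpha_-=b\alpha_--\alpha_+.$$
Then $\Lie_X(i_X\Omega)=(a+b)\,i_X\Omega$. Hence $\dive_\Omega X=a+b$ off
$\Delta$, and everywhere by continuity.

Put $g=(b-a)/2$. By these formulas, the planes
$\ker\big((1+s)\alpha_++(1-s)\alpha_-\big)$, $s(t)\in[-1,1]$, are carried to one
another along an orbit as soon as
$$\dot s=g\,(1-s^2)-2s.$$
The right-hand side equals $\mp2$ at $s=\pm1$. So after time $1$, every solution
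starting in $[-1,1]$ stays in a fixed compact subinterval of $(-1,1)$. There we
write $s=\tanh\sigma$, and the equation becomes
\begin{equation}\label{e:ode}
\dot\sigma=g-\sinh2\sigma.
\end{equation}
The difference of two solutions of~\eqref{e:ode} decays at least like $e^{-2t}$.

Now $\xi_\pm^t(p)$ corresponds to the value $\sigma_\pm^t(p)$ reached at $p$ by
the solution that starts from $s=\pm1$ at $X^{-t}(p)$. Therefore the continuous
functions $\sigma_\pm^{t'}$, $t'\ge t\ge1$, all lie within $Ce^{-2t}$ of one
another, for a constant $C$. They converge uniformly to a continuous function
$\sigma$, which solves~\eqref{e:ode} along every orbit. The form
$\alpha=e^{\sigma}\alpha_++e^{-\sigma}\alpha_-$ satisfies
$$\Lie_X\alpha=\big(\tfrac12\dive_\Omega X-\cosh2\sigma\big)\,\alpha .$$
Integration over a unit of time gives $\log\mu\le\frac12\log J-1$.
\end{proof}

\begin{remark}
The limit is unchanged if $X$ is multiplied by a positive function. It is the
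plane field $\lambda$ of~\cite{CF}, which lies between $\xi_+$ and $\xi_-$ and
is transverse to $Z$. When $\Delta=\emptyset$, inequality~\eqref{e:dom} is the
domination property of conformally Anosov flows~\cite{ET,Mi}.
\end{remark}

\section{Closed leaves}

From now on the pair is normal and positive, and $\lambda$ is \emph{uniquely
integrable}: each point lies on exactly one germ of integral surface. These
germs form a foliation $\F$ with $C^1$ leaves. Each leaf is invariant under the
flow, because $X$ is smooth and tangent to it. Tightness plays no role in this
section.

Let $T$ be a closed leaf. The flow of $Z$ gives $C^1$ coordinates
$(p,z)\in T\times(-\epsilon,\epsilon)$ near $T=\{z=0\}$, with $Z=\partial_z$. We
give $T$ the smooth structure for which the projection along $Z$ is smooth, and
any Riemannian metric. Replacing $(\alpha,\Omega)$ by
$(\alpha/\alpha(Z),\,\Omega/\alpha(Z)^2)$ does not change $\mu^2/J$, so we may
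assume that $\alpha=dz$ along $T$. Let $j$ be the Jacobian of $\phi|_T$ for the
area form $\omega=i_Z\Omega|_T$. On $T$ we have $J=\mu j$, and~\eqref{e:dom}
reads
\begin{equation}\label{e:domT}
\partial_z(z\circ\phi)=\mu\le e^{-2}j .
\end{equation}
All these objects lift to any covering of $T$. For a positive function $w$, on
$T$ or on part of a covering, consider the inequality
\begin{equation}\label{e:star}
w(\phi(p))\le\tfrac12\,j(p)\,w(p).\tag{$*$}
\end{equation}

\begin{lemma}\label{l:area}
\textup{(i)} No measurable function $w$ on $T$, bounded between two positive
constants, satisfies~\eqref{e:star} at every point.

\textup{(ii)} There are $\delta,\rho>0$ with the following property. Let $u$ be
a function on the ball of radius $\rho$ about a point $p$ in a covering of $T$.
If $0<|u|<\delta$ and the graph of $u$ is tangent to $\lambda$, then $|u|$
satisfies~\eqref{e:star} at $p$.
\end{lemma}

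\begin{proof}
(i) Otherwise a change of variables would give
$$\int_T\frac{\omega}{w}=\int_T\frac{j\,\omega}{w\circ\phi}
\ge2\int_T\frac{\omega}{w}.$$

(ii) Take $\rho$ so large that orbit segments of duration $1$ near $T$ project
to paths of length less than $\rho-1$. The orbit of $(p,u(p))$ then stays on the
graph up to time $1$, when it reaches a point $(q,u(q))$. The map $\phi$ is
$C^1$ and preserves $\{z=0\}$. So, uniformly as $\delta\to0$,
$$u(q)=\big(\mu(p)+o(1)\big)\,u(p),\qquad
\operatorname{dist}(q,\phi(p))=O(|u(p)|).$$
Also $|du|=o(1)$, since $\lambda$ is continuous and tangent to $T$. Hence
$u(\phi(p))=(\mu(p)+o(1))\,u(p)$, and we conclude by~\eqref{e:domT}.
\end{proof}

In particular, no other leaf is the graph of a small function on $T$.

\begin{lemma}\label{l:finite}
Only finitely many closed leaves of $\F$ separate $V$.
\end{lemma}

\begin{proof}
We use an easy case of Haefliger's compactness argument~\cite{Ha}. Suppose there
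are infinitely many. A sequence $T_i$ of distinct ones converges, for the
Hausdorff distance, to a compact connected union of leaves $T$. Since $T_i$
separates and $\F$ is cooriented, $T_i$ meets each transverse arc at most once.
So it meets each open foliation box in at most one plaque. This property passes
to $T$, which is therefore a closed leaf. For large $i$, the leaf $T_i$ is then
the graph of a small function on $T$, contrary to Lemma~\ref{l:area}.
\end{proof}

The next lemma would be obvious if $\lambda$ were smooth. Let
$\gamma:[0,1]\to T$ be a piecewise smooth simple closed curve, and let
$h_\gamma$ be the holonomy of $\F$ along $\gamma$, in the coordinate $z$. On the
\emph{fence} $\gamma\times(-\epsilon,\epsilon)$, the field $\lambda$ cuts out a
differential equation $z'=f(s,z)$, with $f$ continuous on each face.

\begin{lemma}\label{l:fence}
Every simple closed curve of $T$ is isotopic to a curve $\gamma$ as above with
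the following property, for all small $c$. If functions $f_n$, continuous on
each face, converge uniformly to $f$, then the solutions of $z'=f_n(s,z)$,
$z(0)=c$, extend to $[0,1]$ for large $n$, and their values at $s=1$ tend to
$h_\gamma(c)$.
\end{lemma}

\begin{proof}
By normality, the compact set $\Delta\cap T$ has only finitely many accumulation
points, so we can push the curve off it. We then replace the curve by a fine
sawtooth $\gamma$ whose sides are transverse to $X$. (In an annulus around the
curve, give each tooth the slopes $\pm1$ or the slopes $\pm2$, whichever avoid
$X$ there.) Near $T$, the faces of the fence are transverse to $X$. A solution
of $z'=f$ in a face, pushed by the flow, thus sweeps out an integral surface of
$\lambda$, and so lies in a leaf. Hence the solution with $z(0)=c$ is unique and
ends at $h_\gamma(c)$. Ascoli's theorem gives the convergence.
\end{proof}

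\section{Positive pairs of tight contact structures}

We now assume in addition that $\xi_+$ and $\xi_-$ are tight, so that all the
$\xi_\pm^t$ are tight. A holonomy germ $h$ is a \emph{contraction} if
$|h(c)|<|c|$ for all small $c\ne0$, of either sign.

\begin{proposition}\label{p:holonomy}
Let $T$ be a leaf that bounds a solid torus, with meridian $m$ and longitude
$l$. The holonomy along $m$ is trivial. For one of the orientations of $l$, the
holonomy $h$ along $l$ is a contraction.
\end{proposition}

\begin{proof}
\emph{The meridian.} Represent $m$ as in Lemma~\ref{l:fence}. If its holonomy is
not trivial then, after reversing $m$ if necessary, $h_m(c)<c$ for some small
$c$. For small $\eta>0$, a solution of $z'=f+\eta$ with $z(0)=c$ still has
$z(1)<c$. Close up its graph by the vertical segment from $z(1)$ up to $c$, and
smooth the result. We get a knot transverse to $\lambda$. It is isotopic to $m$,
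so it bounds an embedded disc $D$.

Take a nonvanishing section of $\lambda|_D$ and project it along $Z$ to
$\xi_+^t$ and to $\xi_-^t$. For large $t$, the knot is transverse to both
structures and the two sections give it the same framing. The two self-linking
numbers are computed with opposite orientations of $V$, so they are opposite.
This contradicts~(B1).

\smallskip
\emph{The longitude.} Take coordinates $(x,y)\in\R^2/\Z^2$ on $T$, with
$m=\{y=0\}$ and $l=\{x=0\}$, and use the flat metric. We work on the covering
$S^1\times\R$. Since $m$ has trivial holonomy, for small $c$ the leaf through
$(0,0,c)$ contains the graph of a function $u_c$ on $S^1\times[-1,1]$, with
$u_c(0,0)=c$, and $u_c\to0$ uniformly as $c\to0$. The relation
\begin{equation}\label{e:shift}
u_c(x,y+1)=u_{h(c)}(x,y)
\end{equation}
extends $u_c$ in either direction for as long as the iterates of $c$ stay small.

A small fixed point $c\neq0$ of $h$ would give a leaf that is a graph over $T$,
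which Lemma~\ref{l:area} forbids. So each side of $0$ is contracted either by
$h$ or by $h^{-1}$. Orient $l$ so that $h$ contracts the positive side, and
suppose that $h^{-1}$ contracts the negative side. Fix a small $c>0$. Then $u_c$
is defined on $\{y\ge0\}$ and $u_{-c}$ on $\{y\le0\}$. Both are smaller than
$\delta$ in absolute value, and both tend to $0$ at infinity. For a large
integer $n$, set
$$v(x,y)=|u_c(x,y+n)|+|u_{-c}(x,y-n)|,\qquad |y|\le n.$$
By Lemma~\ref{l:area}(ii), $v$ satisfies~\eqref{e:star} wherever $|y|\le n-\rho$.
On the two end bands $n-\rho\le|y|\le n$, it has a positive lower bound
independent of $n$. On the band $0\le y\le1$, it is below this bound if $n$ is
large enough.

For $p\in T$, let $w(p)$ be the minimum of $v$ over the lifts of $p$ to
$\{|y|\le n\}$. It is attained at a lift $\tilde p$ outside the end bands, so
$$w(\phi(p))\le v(\phi(\tilde p))\le\tfrac12\,j(p)\,v(\tilde p)
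=\tfrac12\,j(p)\,w(p).$$
This contradicts Lemma~\ref{l:area}(i). So $h$ contracts both sides.
\end{proof}

\begin{theorem}[Colin--Firmo]\label{t:main}
Let $(\xi_+,\xi_-)$ be a normal positive pair of tight contact structures on a
closed manifold $V$. Suppose that $\lambda$ is uniquely integrable, with
integral foliation $\F$. Then:
\begin{enumerate}
\item[\textup{(1)}] the core of every Reeb component of $\F$ is nonzero in
$H_1(V;\Q)$;
\item[\textup{(2)}] $V$ carries a foliation without Reeb component;
\item[\textup{(3)}] the universal cover of $V$ is $\R^3$, unless
$V\simeq S^1\times S^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The foliation in (2) is built with $C^0$ charts. Like every topological
foliation by surfaces of $V$, it is isotopic to one with smooth leaves and
continuous tangent plane field~\cite{Ca,KR}.
\end{remark}

\begin{proof}
Let $T$ be a leaf of $\F$ that bounds a solid torus $R$. We keep the notation of
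Proposition~\ref{p:holonomy} and of its proof.

\smallskip
(1) Fix $n\in\Z$ and represent the class $l+nm$ by a curve $\gamma\subset T$ as
in Lemma~\ref{l:fence}. Its holonomy is conjugate to $h$, so it maps a small
interval $[-c,c]$ into its interior. By the lemma, for large $t$ the two
characteristics of $\xi_+^t$ on the fence that start at heights $\pm c$ also
return inside $(-c,c)$. Fix such a $t$. As $\xi_+^t$ is smooth, this remains
true after a small rounding of the corners of $\gamma$. The return map of the
characteristic foliation now sends $[-c,c]$ into itself, so it has a fixed
point.

We obtain a knot $K_n$, Legendrian for $\xi_+^t$, which is a graph over
$\gamma$. Its contact framing is given by $Z$. Sliding along $Z$ takes it to
$\gamma$ with the framing of the surface $\partial R$. As a framed knot, $K_n$ is
therefore isotopic to the core of $R$ with the framing $l+nm$. If the core had
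finite order in $H_1(V;\Z)$, we would get $tb(K_n)=tb(K_0)+n$ for a suitable
orientation of $m$. But the upper bound in~(B2) depends only on the knot type.
This contradiction proves~(1).

\smallskip
(2) Since $h$ is a contraction, there is a germ of increasing homeomorphism
$\kappa$ of $(\R,0)$ with $\kappa\circ h=e^{-1}\kappa$. Set
$\zeta=e^{-y}\kappa(c)$ on the graph of $u_c$. By~\eqref{e:shift}, this defines
a continuous function near $T$, increasing in $z$. In the $C^0$ coordinates
$(x,y,\zeta)$, the foliation $\F$ is given by
$$d\zeta+\zeta\,dy=0 .$$
So for small $\eta>0$, the boundary of the solid torus
$W=R\cup\{|\zeta|\le\eta\}$ is transverse to $\F$ in these coordinates, and is
foliated by the meridians $\{y=\mathrm{const}\}$.

Consider the foliations $\G$ of $V$ with this property: each leaf of $\G$ that
bounds a solid torus is a leaf of $\F$, and $\G=\F$ near it. The foliation $\F$
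is one of them. By Lemma~\ref{l:finite}, each has finitely many such leaves, and
we choose $\G$ with the fewest. Suppose it has one, $T$. Form $W$ as above, and
replace $\G$ inside $W$ by meridian discs. The new foliation is still
cooriented. Each of its leaves that meets $W$ crosses the core of $W$, a closed
transversal, and so cannot bound. Its other closed leaves are leaves of $\G$
different from $T$, near which nothing has changed. This contradicts the choice
of $\G$. Thus no leaf of $\G$ bounds a solid torus, and $\G$ has no Reeb
component.

\smallskip
(3) follows from (2) and (N).
\end{proof}

The exception in (3), which is missing from the statement in~\cite{CF}, does
occur.

\begin{example}
Let $V=S^1\times S^2$, with $\theta\in S^1$ and $S^2=\{x^2+y^2+z^2=1\}$. Set
$$\alpha_0=z\,d\theta+dz,\qquad \alpha_\pm=\alpha_0\pm(x\,dy-y\,dx).$$
If $dA$ is the area form of the sphere, then
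$\alpha_\pm\wedge d\alpha_\pm=\pm(1+z^2)\,d\theta\wedge dA$. This formula is
unchanged when the term $dz$ is multiplied by any constant. By Gray's theorem,
$\xi_\pm=\ker\alpha_\pm$ are therefore isotopic to
$\ker\big(z\,d\theta\pm(x\,dy-y\,dx)\big)$, that is, to the standard tight
structure and its mirror image. The pair is positive, since $\alpha_\pm(Z)=1$
for $Z=z\,\partial_\theta+\nabla z$, the gradient being taken on the sphere.

The plane field $\ker\alpha_0$ is tangent to the smooth foliation with local
first integral $ze^\theta$. This foliation consists of two Reeb components,
$\{z\ge0\}$ and $\{z\le0\}$. It is tangent to $X$, hence invariant under the
flow. So $\ker\alpha_0$ lies between $\xi_+^t$ and $\xi_-^t$ for all $t\ge0$,
and equals $\lambda$. In particular $\lambda$ is uniquely integrable.

Finally, $\Delta=\{z=\pm1\}$ is transverse to $\xi_\pm$, and near $\Delta$ both
structures trace the radial foliation $x\,dy-y\,dx=0$ on the plaques. So the
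pair is normal in the full sense of~\cite{CF}. All the hypotheses of
Theorem~\ref{t:main} hold, and the universal cover of $V$ is $\R\times S^2$.
\end{example}

\noindent
\textbf{Problem.} Under the hypotheses of Theorem~\ref{t:main}, does the
presence of a Reeb component in $\F$ force $V\simeq S^1\times S^2$?

\end{document}
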